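\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{mathtools}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem*{mainthm}{Main Theorem}

\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem*{ex}{Example}
\newtheorem*{rmk}{Remark}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ple}{\preccurlyeq}
\newcommand{\wo}{\setminus}
\newcommand{\of}{\subseteq}
\DeclarePairedDelimiter\set{\{}{\}}
\DeclarePairedDelimiterX\setof[2]{\{}{\}}{#1\,:\,#2}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter{\floor}{\lfloor}{\rfloor}
\DeclareMathOperator{\Out}{out}
\DeclareMathOperator{\In}{in}
\DeclareMathOperator{\lo}{lo}
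\DeclareMathOperator{\hi}{hi}

\title{Minimizing Queries for Shifted Families and Polar Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Hansel gives the number of membership queries needed to identify an unknown downset of the Boolean lattice: it is the total size of the two middle levels. We prove an asymptotic analogue for the shifting order. The question has two equivalent forms.

One asks how many membership queries identify a shifted simplicial complex on $n$ vertices. The other asks how many of the $N=2^n$ synthetic channels of a polar code must be evaluated, if the universal partial order is used to infer the rest. Mondelli, Hassani, and Urbanke determined this number up to a factor of order $\log\log N$. We close that gap and find the constant. The answer is $(\sqrt{24/\pi}+o(1))\,2^n/n^{3/2}$, which is asymptotically twice the size of the largest level.

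We also show that three rounds of queries achieve this bound while two rounds cost twice as much, and we find the sharp constant for every prescribed code rate.
\end{abstract}

\maketitle

\section{Introduction}

A recurring task in combinatorics and computer science is to recover a monotone structure by examining only a small part of it. In the basic version we are given a finite poset $P$ with a hidden downset $D$, and we may ask whether elements of our choice belong to $D$. A positive answer settles everything below the element, and a negative answer settles everything above it. Write $q(P)$ for the number of queries that the best strategy needs in the worst case. The classical result is due to Hansel \cite{Hansel}.

\begin{thm}[Hansel]\label{thm:Hansel}
If $P$ is the set of all subsets of an $n$-set, ordered by inclusion, then
\[
	q(P)=\binom{n}{\floor{n/2}}+\binom{n}{\floor{n/2}+1}.
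\]
\end{thm}

The lower bound is easy: if $D$ stops at one level, then all of that level and all of the next must be examined. The upper bound relies on a very special decomposition into symmetric chains. For general posets, Linial and Saks \cite{LS1,LS2} proved that $q(P)$ is within a constant factor of the logarithm of the number of downsets of $P$. Their theorem does not give the leading constant.

In extremal set theory one often meets families that are closed under replacing an element by a smaller one, as well as under deleting an element. These \emph{shifted complexes} are the downsets of the following order.

\begin{defi}
For $A\of[n]=\set{1,\dots,n}$ let $h_i(A)=\abs{A\cap\set{i,\dots,n}}$. The \emph{shifting order} is given by $A\ple B$ if $h_i(A)\le h_i(B)$ for all $i\in[n]$. We write $\cP_n$ for the set of all subsets of $[n]$ with this order. The \emph{rank} of $A$ is $r(A)=\sum_{a\in A}a$, and $W=W(n)$ is the largest number of sets having a common rank.
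\end{defi}

Stanley \cite{Stanley} proved that $W$ is the size of the largest antichain in $\cP_n$; see also Proctor \cite{Proctor}. It is known that $W=(\sqrt{6/\pi}+o(1))2^n/n^{3/2}$, and this will also follow from Lemma~\ref{lem:levels}. In the language of Boolean functions, downsets of $\cP_n$ correspond to regular functions. Algorithms that identify such functions, with cost measured against the size of the output, can be found in \cite{BHIK}.

The same poset governs the polar codes of Ar\i kan \cite{Arikan}. To build a polar code of length $N=2^n$ one must decide which of $N$ synthetic channels are reliable. Sch\"urch \cite{Schurch} and Bardet, Dragoi, Otmani, and Tillich \cite{BDOT} showed that reliability always respects the shifting order. Mondelli, Hassani, and Urbanke \cite{MHU} asked how many channels have to be evaluated once this is taken into account. In our notation they proved the following.

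\begin{thm}[Mondelli--Hassani--Urbanke]\label{thm:MHU}
For all $n$,
\[
	W\le q(\cP_n)\le W\log_2\bigl(2^{n+1}/W\bigr).
\]
\end{thm}

The upper bound comes from a binary search in each chain of a minimum chain partition. The two bounds differ by a factor of about $\frac32\log_2 n=\frac32\log_2\log_2 N$, and to our knowledge this gap has remained open.

\subsection{Our problem}

We determine $q(\cP_n)$ asymptotically. Call $v:\cP_n\to[0,1]$ \emph{monotone} if $A\ple B$ implies $v(A)\le v(B)$. In the \emph{threshold problem} we are given $\gamma\in(0,1)$, we may evaluate an unknown monotone function $v$ at sets of our choice, and we must find $\setof{A}{v(A)\le\gamma}$. This is the form in which the question arises in coding theory. Seeing the values, rather than just comparing them with $\gamma$, does not help in the worst case.

\begin{lem}\label{lem:equiv}
The least number of evaluations that always suffices for the threshold problem is $q(\cP_n)$.
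\end{lem}

\begin{proof}
The set $\setof{A}{v(A)\le\gamma}$ is a downset, and an evaluation answers a membership query for it. Conversely, given a downset $D$, let $v$ be $0$ on $D$ and $1$ elsewhere. Then $v$ is monotone, and an evaluation reveals only whether a set lies in $D$.
\end{proof}

In practice it is often the rate of the code that is prescribed, and not the threshold. This leads to the \emph{selection problem}: given $K$, find the $K$ sets on which an unknown monotone function is smallest.

Here is an informal statement of our result. The precise version is Theorem~\ref{thm:main}.

\begin{mainthm}
The number of queries needed to identify a downset of $\cP_n$ is $(2+o(1))W$. Three rounds of queries are enough to achieve this, and two are not. For the selection problem the answer is asymptotically twice the size of the level at which a downset of size $K$, filled in order of rank, would end.
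\end{mainthm}

The proof does not use chain partitions. After any collection of queries, the undecided sets form the difference of two downsets. We show that such a difference, if it is much larger than two levels, has many members lying well inside it. A small set of queries can be arranged to catch every difference of that kind.

Section~\ref{sec:order} collects the facts we need about the shifting order, and Section~\ref{sec:results} gives the formal statement. In Section~\ref{sec:boundary} we weight the cover relations and use the weights to measure the boundary of a downset. Sections~\ref{sec:gaps} and \ref{sec:hitting} study differences of downsets and construct small sets that meet them. The strategies are in Section~\ref{sec:upper} and the lower bounds in Section~\ref{sec:lower}. We assemble the proof in Section~\ref{sec:proof}.

\subsection{Conventions}
\begin{itemize}
\item Asymptotic notation refers to $n\to\infty$ and is uniform in all other variables. We assume throughout that $n$ is large. Logarithms without a subscript are natural.
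\item We fix the notation
\[
	\mu=\frac{n(n+1)}4,\qquad \sigma^2=\frac{n(n+1)(2n+1)}{24},\qquad w=\frac{2^n}{\sigma\sqrt{2\pi}},\qquad \eps=n^{-1/8}.
\]
Thus $\mu$ and $\sigma^2$ are the mean and variance of the rank of a uniformly random set, and $w=(\sqrt{6/\pi}+o(1))2^n/n^{3/2}$.
\item The \emph{level} $L_j$ consists of the sets of rank $j$, and $N_j=\abs{L_j}$. Symbols such as $L_{\le j}$ denote the corresponding unions of levels. For $X\of\cP_n$ we write ${\downarrow}X$ and ${\uparrow}X$ for the downset and upset generated by $X$.
\end{itemize}

\section{The Shifting Order and Polar Codes}\label{sec:order}

The shifting order is generated by $n$ kinds of local move.

\begin{defi}
A \emph{step of type $0$} adds the element $1$ to a set that does not contain it. For $1\le i\le n-1$, a \emph{step of type $i$} replaces $i$ by $i+1$ in a set that contains $i$ but not $i+1$. The \emph{binary value} of $A$ is $\sum_{a\in A}2^{a-1}$.
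\end{defi}

\begin{ex}
In $\cP_3$ the steps are
\[
	\emptyset\to\set1\to\set2,\qquad \set2\to\set3\to\set{1,3},\qquad \set2\to\set{1,2}\to\set{1,3},
\]
together with $\set{1,3}\to\set{2,3}\to\set{1,2,3}$.
\end{ex}

\begin{lem}\label{lem:steps}
\leavevmode
\begin{enumerate}
\item We have $A\ple B$ if and only if a sequence of steps leads from $A$ to $B$.
\item Each step increases the rank by $1$ and increases the binary value.
\item At most $n$ steps start at a given set, and at most $n$ end there. Two given sets are joined by at most two sequences of two steps.
\end{enumerate}
\end{lem}

\begin{proof}
A step of type $i$ increases $h_{i+1}$ by $1$ and leaves the other $h_j$ unchanged. This gives one direction of (1). For the other, suppose $A\prec B$ and take the largest $i$ with $h_i(A)<h_i(B)$. Then $i\notin A$. Let $a$ be the largest element of $A$ below $i$, or $a=0$ if there is none. A step of type $a$ starts at $A$. Since $h_{a+1}(A)=h_i(A)<h_i(B)\le h_{a+1}(B)$, it ends at a set that is still $\ple B$, and we repeat.

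Part (2) is immediate. For (3), a step is determined by its type and either of its ends. The ends of a sequence of two steps determine the two types up to order.
\end{proof}

We now describe the connection with coding. Nothing in the proofs depends on it. Given a binary-input memoryless symmetric channel, index its $2^n$ synthetic channels by subsets of $[n]$ through their binary values. The result of \cite{BDOT,Schurch} says that if $A\ple B$ then channel $A$ is a degraded version of channel $B$. In particular, if $Z(A)$ is the Bhattacharyya parameter of channel $A$, then $v(A)=1-Z(A)$ is monotone. Freezing all channels below a given reliability is the threshold problem. Constructing the code of dimension $2^n-K$ is the selection problem.

\section{Formal Statement of Main Result}\label{sec:results}

In a \emph{round} a strategy asks several queries at once, having seen only the answers from earlier rounds. Let $q_k(n)$ be the worst-case number of queries needed to identify a downset of $\cP_n$ in at most $k$ rounds. Then $q_1(n)\ge q_2(n)\ge\cdots\ge q(\cP_n)$.

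For $1\le K<2^n$, let $s(n,K)$ be the worst-case number of evaluations needed to find the $K$ sets with the smallest values under an unknown injective monotone function $v:\cP_n\to(0,1)$. Injectivity is only a convenience. Our strategy does nothing with the values except compare them, and by Lemma~\ref{lem:steps} ties may be broken by binary value.

\begin{defi}
Let $\Phi$ be the standard normal distribution function. Define $\psi:[0,1]\to[0,1]$ by $\psi(\Phi(z))=e^{-z^2/2}$ and $\psi(0)=\psi(1)=0$. This function is continuous, and $\psi(\rho)=\psi(1-\rho)$.
\end{defi}

\begin{thm}\label{thm:main}
We have
\[
	q(\cP_n)=(2+o(1))W=\Bigl(\sqrt{24/\pi}+o(1)\Bigr)\frac{2^n}{n^{3/2}}.
\]
Moreover,
\[
	q_1(n)=2^n,\qquad q_2(n)=(4+o(1))W,\qquad q_3(n)=(2+o(1))W,
\]
and, uniformly for $1\le K<2^n$,
\[
	s(n,K)=\bigl(2\psi(K/2^n)+o(1)\bigr)W.
\]
\end{thm}

In terms of codes the last statement reads as follows.

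\begin{cor}\label{cor:polar}
Fix $0<\rho<1$. For every binary-input memoryless symmetric channel, the polar code of length $N$ and dimension $\floor{\rho N}$ can be constructed by evaluating at most
\[
	\Bigl(\sqrt{24/\pi}\,\psi(\rho)+o(1)\Bigr)\frac{N}{(\log_2N)^{3/2}}
\]
synthetic channels. The constant is best possible for methods that assume only that reliability is monotone in the shifting order.
\end{cor}

\section{Measuring the Boundary of a Downset}\label{sec:boundary}

If every step is counted equally, the number of steps leaving a downset depends on it in a complicated way. A suitable weighting makes this quantity depend only on the ranks of the members. The weights below are the coefficients in Proctor's $\mathfrak{sl}_2$ proof of Stanley's theorem \cite{Proctor}.

\begin{defi}
A step of type $i$ has \emph{weight} $c_i$, where
\[
	c_0=\frac{n(n+1)}2\qquad\text{and}\qquad c_i=n(n+1)-i(i+1)\quad\text{for $i\ge1$}.
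\]
Let $\Out(A)$ and $\In(A)$ be the total weights of the steps that start at $A$ and end at $A$, respectively. Put $\tau=2\sigma^2$.
\end{defi}

Every weight is at most $n(n+1)\le 6\tau/n$. In particular $\Out(A)$ and $\In(A)$ are at most $6\tau$.

\begin{lem}\label{lem:balance}
For every $A\in\cP_n$ we have $\Out(A)-\In(A)=2(\mu-r(A))$. Both $\Out$ and $\In$ have average $\tau$ over $\cP_n$.
\end{lem}

\begin{proof}
Let $(x_1,\dots,x_n)$ be the indicator vector of $A$. Then
\begin{equation}\label{eq:outin}
	\Out(A)=c_0(1-x_1)+\sum_{i=1}^{n-1}c_ix_i(1-x_{i+1}),\qquad
	\In(A)=c_0x_1+\sum_{i=1}^{n-1}c_i(1-x_i)x_{i+1}.
\end{equation}
The difference is $c_0(1-2x_1)+\sum_{i=1}^{n-1}c_i(x_i-x_{i+1})$. Its constant term is $c_0=2\mu$. The coefficient of $x_1$ is $c_1-2c_0=-2$. For $2\le i\le n$ the coefficient of $x_i$ is $c_i-c_{i-1}=-2i$, where we note that $c_n=0$. This proves the identity. Each average equals
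\[
	\frac14\sum_{i=0}^{n-1}\bigl(n(n+1)-i(i+1)\bigr)=\frac{n(n+1)(2n+1)}{12}=\tau.\qedhere
\]
\end{proof}

The next lemma says that the weighted poset is nearly regular. We use McDiarmid's inequality \cite{McD}: if changing one coordinate changes a function $f$ of $n$ independent variables by at most $c$, then $\Pr(\abs{f-\E f}\ge t)\le2\exp(-2t^2/(nc^2))$.

\begin{lem}\label{lem:regular}
For every $X\of\cP_n$,
\[
	\frac1\tau\sum_{A\in X}\Out(A)=\abs X+O\bigl(\eps(\abs X+w)\bigr),
\]
and the same holds with $\In$ in place of $\Out$.
\end{lem}

\begin{proof}
Changing $x_i$ affects at most two terms of either expression in \eqref{eq:outin}, and it moves them in opposite directions. So the total changes by at most $6\tau/n$. By McDiarmid's inequality, the number of sets with $\abs{\Out(A)-\tau}\ge\eps\tau$ is at most
\[
	2^{n+1}\exp(-\eps^2n/18)=2^{n+1}\exp(-n^{3/4}/18)\le\eps w.
\]
Each of these sets contributes at most $6$ to the left side, and every other member of $X$ contributes between $1-\eps$ and $1+\eps$. The argument for $\In$ is identical.
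\end{proof}

\begin{defi}
The \emph{boundary} $b(D)$ of a downset $D$ is the total weight of the steps that start in $D$ and end outside $D$, divided by $\tau$.
\end{defi}

No step enters a downset from outside. Hence Lemma~\ref{lem:balance} gives
\begin{equation}\label{eq:b}
	b(D)=\frac1\tau\sum_{A\in D}\bigl(\Out(A)-\In(A)\bigr)=\frac1{\sigma^2}\sum_{A\in D}\bigl(\mu-r(A)\bigr).
\end{equation}
This formula lets us estimate both the sizes of the levels and the largest possible boundary. The first estimate below is a standard local limit theorem, which we derive for completeness.

\begin{lem}\label{lem:levels}
\leavevmode
\begin{enumerate}
\item For every integer $j$ we have $N_j=w\exp\bigl(-(j-\mu)^2/(2\sigma^2)\bigr)+o(w)$. In particular $W=(1+o(1))w$.
\item If $\abs{L_{<j}}\le K\le\abs{L_{\le j}}$, then $N_{j-1}$ and $N_j$ both equal $w\psi(K/2^n)+o(w)$.
\item Every downset $D$ satisfies $b(D)\le w\psi(\abs D/2^n)+o(w)\le(1+o(1))w$.
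\end{enumerate}
\end{lem}

\begin{proof}
Let $A$ be a uniformly random set, and put $Y=(r(A)-\mu)/\sigma$ and $y_j=(j-\mu)/\sigma$. By the central limit theorem, $Y$ converges in distribution to a standard normal variable. Since $\E Y^2=1$, the variables $Y$ are uniformly integrable. Therefore, uniformly in $y$,
\[
	\Pr(Y\le y)=\Phi(y)+o(1)\qquad\text{and}\qquad \E\bigl[-Y\mathbf 1_{Y\le y}\bigr]=\frac{e^{-y^2/2}}{\sqrt{2\pi}}+o(1).
\]
By \eqref{eq:b} it follows that $b(L_{\le j})=we^{-y_j^2/2}+o(w)$. The steps leaving $L_{\le j}$ are exactly those that start in $L_j$. So Lemma~\ref{lem:regular} gives $b(L_{\le j})=N_j+O(\eps(N_j+w))$, and hence
\begin{equation}\label{eq:Nb}
	N_j=b(L_{\le j})+O(\eps w).
\end{equation}
This proves (1).

In (2) we have $y_j-y_{j-1}=o(1)$, so both $\Phi(y_{j-1})$ and $\Phi(y_j)$ equal $K/2^n+o(1)$. The claim follows from (1) and the uniform continuity of $\psi$.

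For (3), put $K=\abs D$ and choose $j$ as in (2). Among all families of $K$ sets, the last sum in \eqref{eq:b} is largest for $K$ sets of least rank. For those sets its value, after division by $\sigma^2$, lies between $b(L_{\le j-1})$ and $b(L_{\le j})$. Now apply \eqref{eq:Nb} and (2).
\end{proof}

\section{Gaps Between Downsets}\label{sec:gaps}

Suppose that we have queried a collection $Q$ of sets about a downset $D$. Then we know that
\[
	{\downarrow}(Q\cap D)\of D\of\cP_n\wo{\uparrow}(Q\wo D),
\]
and the undecided sets are those that lie between these two downsets. This motivates the following definition.

\begin{defi}
A \emph{gap around} a downset $D$ is a family $U=D^+\wo D^-$, where $D^-$ and $D^+$ are downsets with $D^-\of D\of D^+$. A member $A$ of $U$ is \emph{$\Delta$-interior} if at least $\Delta$ members of $U$ lie strictly above $A$ and at least $\Delta$ members of $U$ lie strictly below $A$.
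\end{defi}

Gaps are convex: if $A\ple B\ple C$ and $A,C\in U$, then $B\in U$. We will need two values of $\Delta$, corresponding to one step and to two steps:
\[
	\Delta_1=\frac{\eps n}6=\frac{n^{7/8}}6,\qquad \Delta_2=\frac{\Delta_1^2}2=\frac{n^{7/4}}{72}.
\]

\begin{lem}\label{lem:interior}
Let $U$ be a gap around $D$ with $\abs U\le5w$, and let $k\in\set{1,2}$. Then all but at most $2k\,b(D)+O(\eps w)$ members of $U$ are $\Delta_k$-interior.
\end{lem}

\begin{proof}
Write $U=D^+\wo D^-$. The families $D^+\wo D$ and $D\wo D^-$ have at most $5w$ members. So \eqref{eq:b} and Lemma~\ref{lem:regular} show that $b(D^+)$ and $b(D^-)$ both equal $b(D)+O(\eps w)$.

A step that starts in $U$ cannot end in $D^-$. Thus if it leaves $U$ then it leaves $D^+$, and the total weight of such steps is at most $\tau b(D^+)$.

Let $X_1$ be the family of those $A\in U$ for which the steps from $A$ into $U$ have total weight less than $\eps\tau$. Sorting the steps that start in $X_1$ according to whether they leave $U$, we get
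\[
	\sum_{A\in X_1}\Out(A)\le\tau b(D^+)+\eps\tau\abs{X_1}.
\]
By Lemma~\ref{lem:regular}, $\abs{X_1}\le b(D)+O(\eps w)$. Every step has weight at most $6\tau/n$, so each $A\in U\wo X_1$ has at least $\Delta_1$ steps into $U$. In particular at least $\Delta_1$ members of $U$ lie above it.

Now let $X_2$ be the family of those $A\in U$ for which the steps from $A$ into $U\wo X_1$ have total weight less than $\eps\tau$. A step that starts in $X_2$ leaves $U$, ends in $X_1$, or ends in $U\wo X_1$. Hence
\[
	\sum_{A\in X_2}\Out(A)\le\tau b(D^+)+\sum_{A\in X_1}\In(A)+\eps\tau\abs{X_2}.
\]
By Lemma~\ref{lem:regular} again,
\[
	\abs{X_2}\le b(D)+\abs{X_1}+O(\eps w)\le2b(D)+O(\eps w).
\]
Each $A\in U\wo X_2$ has at least $\Delta_1$ steps into $U\wo X_1$. It is therefore the start of at least $\Delta_1^2$ sequences of two steps within $U$. By Lemma~\ref{lem:steps} these have at least $\Delta_1^2/2=\Delta_2$ different ends.

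We have shown that at most $k\,b(D)+O(\eps w)$ members of $U$ have fewer than $\Delta_k$ members of $U$ above them. A step that enters $U$ from outside starts in $D^-$, so these steps have total weight at most $\tau b(D^-)$. The same argument with all steps reversed now shows that at most $k\,b(D)+O(\eps w)$ members have fewer than $\Delta_k$ members below them. Adding the two bounds completes the proof.
\end{proof}

\section{Hitting Sets}\label{sec:hitting}

We would like a small family of queries that meets every gap with many interior members. There are too many gaps to apply a union bound directly to a random family. However, a substantial part of such a gap can be recovered from a sparse sample of it, and there are few possible samples. Describing a structure by a small fingerprint in this way goes back to Kleitman and Winston \cite{KW} and Sapozhenko \cite{Sap}. The family we obtain is a net in the spirit of Haussler and Welzl \cite{HW}.

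\begin{lem}\label{lem:net}
Let $V\of\cP_n$ and $k\in\set{1,2}$. There is a family $R\of V$ with
\[
	\abs R\le\frac{800\log^2n}{\eps\Delta_k}\,\abs V
\]
that has the following property. If $U\of V$ is a gap around a downset $D$, with $\abs U\le5w$ and $\abs{U\cap R}\le1$, then
\[
	\abs U\le2k\,b(D)+O(\eps w).
\]
\end{lem}

\begin{proof}
Write $\Delta=\Delta_k$. Call a gap $U\of V$ \emph{thick} if $\abs U\le5w$ and at least $\eps w$ of its members are $\Delta$-interior. By Lemma~\ref{lem:interior} it is enough to find $R$ containing at least two members of every thick gap.

For $T\of\cP_n$ let $[T]={\downarrow}T\cap{\uparrow}T$. Put $p=(\log n)/\Delta$ and $t=15pw$. We claim that every thick gap $U$ has a subfamily $T$ with
\[
	\abs T\le t,\qquad [T]\of U,\qquad \abs{[T]}\ge\eps w/2.
\]
To see this, choose each member of $U$ for $T$ independently with probability $p$. We have $[T]\of U$ by convexity. The expected size of $T$ is at most $5pw$. A $\Delta$-interior member of $U$ lies outside $[T]$ with probability at most $2(1-p)^\Delta\le2/n$, so the expected number of such members is at most $10w/n$. By Markov's inequality, for some $T$ both quantities are at most three times these bounds. For this $T$ we have $\abs T\le t$ and $\abs{[T]}\ge\eps w-30w/n\ge\eps w/2$, as claimed.

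Since $2^n/t=O(n^{3/2}\Delta)=O(n^{13/4})$, the number of subfamilies of $\cP_n$ with at most $t$ members is at most
\[
	(e2^n/t)^t\le\exp(4t\log n)=\exp\Bigl(\frac{60w\log^2n}{\Delta}\Bigr).
\]
For each such $T$ with $[T]\of V$ and $\abs{[T]}\ge\eps w/2$, fix two disjoint subfamilies of $[T]$, each of size at least $\eps w/5$.

Now choose each member of $V$ for $R$ independently with probability
\[
	p'=\frac{400\log^2n}{\eps\Delta}<1.
\]
The probability that $R$ misses a given one of the fixed subfamilies is at most $\exp(-p'\eps w/5)=\exp(-80w\log^2n/\Delta)$. So with probability at least $1-2\exp(-20w\log^2n/\Delta)=1-o(1)$ it meets all of them, and then it contains two members of every thick gap. Also $\abs R\le2p'\abs V$ with probability at least $1/2$. Some choice of $R$ has both properties.
\end{proof}

We apply the lemma twice. With $k=1$ the family $R$ is too dense to be used on all of $\cP_n$, since $2^n$ is of order $n^{3/2}w$. We therefore start with $k=2$.

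\begin{cor}\label{cor:first}
There is a family $R_1\of\cP_n$ with $\abs{R_1}=o(w)$ such that every gap $U$ with $\abs{U\cap R_1}\le1$ satisfies $\abs U\le(4+o(1))w\le5w$.
\end{cor}

\begin{proof}
Apply Lemma~\ref{lem:net} with $V=\cP_n$ and $k=2$. Since $\eps\Delta_2=n^{13/8}/72$, we get
\[
	\abs{R_1}=O\bigl(2^nn^{-13/8}\log^2n\bigr)=O\bigl(wn^{-1/8}\log^2n\bigr)=o(w).
\]
For gaps of size at most $5w$ the conclusion follows from Lemma~\ref{lem:levels}(3). Suppose that a gap $U=D^+\wo D^-$ with $\abs{U\cap R_1}\le1$ were larger. Deleting a maximal member of $U$ from $D^+$ leaves a downset containing $D^-$. Repeating this gives a gap around $D^-$ that is contained in $U$ and has size exactly $\floor{5w}$. This contradicts the case already proved.
\end{proof}

\begin{cor}\label{cor:second}
If $V\of\cP_n$ and $\abs V\le10w$, then there is a family $R_2\of V$ with $\abs{R_2}=o(w)$ that has the following property. If $U\of V$ is a gap around $D$, with $\abs U\le5w$ and $\abs{U\cap R_2}\le1$, then $\abs U\le2b(D)+o(w)$.
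\end{cor}

\begin{proof}
Apply Lemma~\ref{lem:net} with $k=1$, noting that $\eps\Delta_1=n^{3/4}/6$.
\end{proof}

\section{Upper Bounds}\label{sec:upper}

Both strategies begin by querying $R_1$, which depends only on $n$. They then query a family $R_2$ inside the region that is still in doubt.

\subsection{Identifying a Downset}

\begin{prop}\label{prop:upper}
We have $q_2(n)\le(4+o(1))w$ and $q_3(n)\le(2+o(1))w$.
\end{prop}

\begin{proof}
Let $D$ be the hidden downset. In the first round query $R_1$. The undecided sets form a gap $V$ around $D$ that is disjoint from $R_1$. By Corollary~\ref{cor:first}, $\abs V\le(4+o(1))w$. If only two rounds are allowed, we finish by querying all of $V$.

If three rounds are allowed, use the second to query the family $R_2\of V$ given by Corollary~\ref{cor:second}. The sets that remain undecided form a gap $U\of V$ around $D$ that is disjoint from $R_2$. Hence $\abs U\le2b(D)+o(w)$, and we query all of $U$ in the third round. The total is at most $2b(D)+o(w)$, which is at most $(2+o(1))w$ by Lemma~\ref{lem:levels}(3).
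\end{proof}

\subsection{Selection}

Here the difficulty is that we do not know which threshold separates the $K$ smallest values from the rest. We can get around this because a hitting set controls the gaps at all thresholds simultaneously. The last stage of the strategy uses a rule for selection from uncertain intervals that is due to Kahan \cite{Kahan}.

\begin{prop}\label{prop:select}
For $1\le K<2^n$ we have $s(n,K)\le2w\psi(K/2^n)+o(w)$.
\end{prop}

\begin{proof}
Let $\gamma^*$ be the $K$th smallest value of $v$, and let $D=\setof{A}{v(A)\le\gamma^*}$ be the downset that we must find. At any moment let $Q$ be the family of sets evaluated so far, and define
\[
	\lo(A)=\max\setof{v(B)}{B\in Q,\ B\ple A},\qquad
	\hi(A)=\min\setof{v(B)}{B\in Q,\ A\ple B}.
\]
We take $\lo(A)=0$ or $\hi(A)=1$ if there is no such $B$. The interval $[\lo(A),\hi(A)]$ contains $v(A)$, can only shrink as $Q$ grows, and is a single point if $A\in Q$. Both $\lo$ and $\hi$ are monotone. So for $\gamma\in[0,1]$ the families
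\[
	D^-_\gamma=\setof{A}{\hi(A)<\gamma}\qquad\text{and}\qquad D^+_\gamma=\setof{A}{\lo(A)\le\gamma}
\]
are nested downsets. Their difference $U_\gamma$ consists of the sets whose interval contains $\gamma$. Since $v$ is injective, $\abs{U_\gamma\cap Q}\le1$. Notice also that $U_{\gamma^*}$ is a gap around $D$.

Let $\gamma^-$ and $\gamma^+$ be the $K$th smallest values of $\lo$ and of $\hi$, counted with multiplicity. These numbers are known to us, and
\begin{equation}\label{eq:window}
	\gamma^-\le\gamma^*\le\gamma^+,\qquad \abs{D^+_{\gamma^-}}\ge K,\qquad \abs{D^-_{\gamma^+}}<K.
\end{equation}

First evaluate $v$ on $R_1$. By Corollary~\ref{cor:first} we now have $\abs{U_\gamma}\le5w$ for every $\gamma$. Let $V=D^+_{\gamma^+}\wo D^-_{\gamma^-}$ at this moment. Then $U_{\gamma^*}\of V$, and \eqref{eq:window} gives
\[
	\abs V\le(K+5w)-(K-5w)=10w.
\]
Next evaluate $v$ on the family $R_2\of V$ given by Corollary~\ref{cor:second}. Let $U$ be the gap $U_{\gamma^*}$ just after this has been done. We may not know $U$, but it lies in $V$, has at most $5w$ members, and meets $R_2$ at most once. By Corollary~\ref{cor:second} and Lemma~\ref{lem:levels}(3),
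\[
	\abs U\le2b(D)+o(w)\le2w\psi(K/2^n)+o(w).
\]

It remains to finish while evaluating only members of $U$. Suppose that $\gamma^-<\gamma^+$. By \eqref{eq:window} there is a set $A\in D^+_{\gamma^-}\wo D^-_{\gamma^+}$, and we can find one. Its interval contains $[\gamma^-,\gamma^+]$. So $A$ has not been evaluated, and its interval contains $\gamma^*$. Because intervals only shrink, $A\in U$. Evaluate $A$, update all the intervals, and repeat.

Eventually $\gamma^-=\gamma^+$, and then we know $\gamma^*$. We evaluate the remaining sets whose intervals contain $\gamma^*$, all of which belong to $U$. Every value is now known to be at most $\gamma^*$ or known to exceed it, so $D$ is determined. We have used at most $\abs{R_1}+\abs{R_2}+\abs U$ evaluations.
\end{proof}

\begin{rmk}
The proof of Lemma~\ref{lem:net} shows that $R_1$ and $R_2$ may simply be sampled at random. The strategies return the correct answer for any choice of these families. Only the number of queries depends on the choice.
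\end{rmk}

\section{Lower Bounds}\label{sec:lower}

A strategy cannot stop while two possible inputs with different answers agree on everything it has queried. All of our lower bounds come from this observation.

\begin{prop}\label{prop:lower}
We have $q(\cP_n)\ge(2-o(1))w$, $q_1(n)=2^n$, and $q_2(n)\ge(4-o(1))w$.
\end{prop}

\begin{proof}
Let $m=\floor\mu$ and $D=L_{\le m}$. Removing one member of $L_m$ from $D$, or adding one member of $L_{m+1}$, gives another downset. So on input $D$ every member of both levels must be queried, and $N_m+N_{m+1}=(2+o(1))w$ by Lemma~\ref{lem:levels}(1).

For each $A$, the downsets ${\downarrow}\set A$ and ${\downarrow}\set A\wo\set A$ differ only at $A$. A strategy with one round must therefore query every set.

Now consider a strategy with two rounds, and let $R$ be the family queried in the first. We may assume that $\abs R\le5w$. Starting at level $m$, take $\floor{n^{5/4}}$ successive disjoint blocks of four consecutive levels. One of them, say $L_j\cup\dots\cup L_{j+3}$, contains only $O(wn^{-5/4})$ members of $R$. Since $j-\mu=O(n^{5/4})=o(\sigma)$, this block has $(4+o(1))w$ members. Let
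\[
	D=L_{<j}\cup{\downarrow}\bigl(R\cap(L_j\cup L_{j+1})\bigr),\qquad
	E=L_{>j+3}\cup{\uparrow}\bigl(R\cap(L_{j+2}\cup L_{j+3})\bigr).
\]
Then $D$ is a downset, $E$ is an upset disjoint from it, and $R\of D\cup E$. By Lemma~\ref{lem:steps}, each member of $R$ in the block puts at most $n+1$ sets of the block into $D\cup E$. Hence $U=\cP_n\wo(D\cup E)$ satisfies
\[
	\abs U\ge(4-o(1))w-O(wn^{-1/4})=(4-o(1))w.
\]

Answer the first round according to $D$. For every $A\in U$, the downsets $D\cup{\downarrow}\set A$ and $(D\cup{\downarrow}\set A)\wo\set A$ contain $D$ and avoid $E$. So both agree with these answers, and they differ only at $A$. The second round must therefore include all of $U$.
\end{proof}

For selection the downset must have exactly $K$ members, so it will usually end partway through a level. We choose that part of the level so that almost nothing is lost.

\begin{lem}\label{lem:colex}
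Let $C$ be an initial segment of $\cP_n$ in order of binary value. Then for every $j$,
\[
	\abs{L_{j+1}\cap C}\ge\abs{L_{j-1}\cap C}-o(w).
\]
\end{lem}

\begin{proof}
Fix an integer $a\ge1$, and divide $\cP_n$ into $2^a$ classes according to the intersection with $\set{n-a+1,\dots,n}$. The classes are intervals in order of binary value. So $C$ is a union of whole classes together with part of at most one more.

Each class is a copy of $\cP_{n-a}$ with all ranks increased by a constant. Apply Lemma~\ref{lem:levels}(1) with $n-a$ in place of $n$. It shows that each class meets each level in at most $(2^{-a}+o(1))w$ sets, and that its intersections with $L_{j-1}$ and $L_{j+1}$ differ in size by $o(w)$. Therefore
\[
	\abs{L_{j+1}\cap C}\ge\abs{L_{j-1}\cap C}-(2^{-a}+o(1))w,
\]
uniformly in $j$ and $C$. Since $a$ was arbitrary, the lemma follows.
\end{proof}

\begin{prop}\label{prop:selectlower}
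For $1\le K<2^n$ we have $s(n,K)\ge2w\psi(K/2^n)-o(w)$.
\end{prop}

\begin{proof}
List $\cP_n$ in order of rank, breaking ties by binary value, and let $v$ be strictly increasing along the list. Then $v$ is injective and monotone. Let $D$ consist of the first $K$ sets, let $A_0$ be the last member of $D$, and let $B_0$ be the next set in the list.

Suppose that $A$ is a maximal member of $D$ and $A\not\ple B_0$. Every set strictly above $A$ comes after $B_0$ in the list. So we may raise $v(A)$ to just above $v(B_0)$, and $v$ remains injective and monotone. This changes the family of the $K$ smallest sets, so $A$ must be evaluated. If instead $A\ple B_0$, then a step from $A$ toward $B_0$ ends outside $D$ at a set no later than $B_0$, and so it ends at $B_0$. Thus there are at most $n$ exceptions. In the same way, by lowering a value to just below $v(A_0)$, we see that all but at most $n$ minimal members of $\cP_n\wo D$ must be evaluated.

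Let $j=r(A_0)$, and let $C$ consist of the sets whose binary value is at most that of $A_0$. By Lemma~\ref{lem:steps}, $C$ is a downset, and $D=L_{<j}\cup(L_j\cap C)$. It follows that the members of $L_j\cap C$ and of $L_{j-1}\wo C$ are maximal in $D$. Likewise the members of $L_j\wo C$ and of $L_{j+1}\cap C$ are minimal in $\cP_n\wo D$. By Lemma~\ref{lem:colex} the number of evaluations is at least
\[
	N_j+\abs{L_{j-1}\wo C}+\abs{L_{j+1}\cap C}-2n\ge N_j+N_{j-1}-o(w).
\]
Lemma~\ref{lem:levels}(2) completes the proof.
\end{proof}

\section{Proof of Theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:levels}(1),
\[
	W=(1+o(1))w=\Bigl(\sqrt{6/\pi}+o(1)\Bigr)\frac{2^n}{n^{3/2}}.
\]
Propositions~\ref{prop:upper} and \ref{prop:lower} give
\[
	(2-o(1))w\le q(\cP_n)\le q_3(n)\le(2+o(1))w,
\]
as well as $q_1(n)=2^n$ and $q_2(n)=(4+o(1))w$. The formula for $s(n,K)$ follows from Propositions~\ref{prop:select} and \ref{prop:selectlower}.
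\end{proof}

Corollary~\ref{cor:polar} is the case $K=N-\floor{\rho N}$, since $\psi$ is continuous and $\psi(1-\rho)=\psi(\rho)$.

\section{Conclusion}

The two largest levels of the shifting order give the asymptotically correct number of queries, as they give the exact number for the Boolean lattice. The factor $\log\log N$ in Theorem~\ref{thm:MHU} is unnecessary, and the lower bound there is short by a factor of $2$. Our lower bounds, like that of \cite{MHU}, concern strategies that know only the partial order. They do not rule out faster constructions of polar codes that exploit other properties of a channel.

Unlike Theorem~\ref{thm:Hansel}, our result is not exact, and we have made no attempt to optimize the error term. We expect that a fully adaptive strategy can do considerably better than the one given here.

\begin{conj}
We have $q(\cP_n)=(2+O(1/n))W$.
\end{conj}

A harder problem is to decide whether $q(\cP_n)$ equals the total size of the two largest levels for all large $n$. Equality fails for small $n$. For instance, the two largest levels of $\cP_3$ contain three sets in all, but $\cP_3$ has ten downsets and so requires at least four queries.

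\end{document}
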